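\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Std}{\operatorname{Std}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title{Furstenberg sets in finite fields: A direct proof by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $S\subseteq\F_q^n$ is $(k,m)$-Furstenberg if it has at least $m$ points on some $k$-flat in every direction. Dhar, Dvir and Lund, sharpening a theorem of Ellenberg and Erman, showed that such a set has size $\Omega(16^{-n\ln(n/k)})\,m^{n/k}$. We give a short proof of this bound, with $e$ in place of $16$. The proof exhibits many linearly independent functions on $S$ and counts them by averaging. It uses no degeneration, multiplicities, entropy or induction on the dimension. Brief additional arguments give the corresponding bounds for Furstenberg algebras and Hyper-Furstenberg sets.
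\end{abstract}

\section{Introduction}

Throughout, $\F_q$ is the field with $q$ elements and $1\le k<n$.

\begin{define}[Furstenberg Sets]
We call $S\subseteq\F_q^n$ {\em $(k,m)$-Furstenberg} if every $k$-dimensional linear subspace of $\F_q^n$ has a translate containing at least $m$ points of $S$.
\end{define}

For $k=1$ and $m=q$ these are the Kakeya sets of Wolff \cite{Wol99}. Dvir's polynomial argument \cite{Dvi09} gives $|S|\ge m^n/n!$ when $k=1$, and the method of multiplicities \cite{DKSS13} improves the constant to $2^{-n}$.

For general $k$, Ellenberg and Erman \cite{EE16} proved $|S|\ge C_{n,k}m^{n/k}$ by degenerating $S$ to a non-reduced scheme. Dhar, Dvir and Lund \cite[Theorem 1.3]{DDL24} recast that proof in terms of algebras and obtained $C_{n,k}=\Omega(16^{-n\ln(n/k)})$. Our purpose is to give a simple proof of their theorem, in the following stronger form.

\begin{thm}[Furstenberg Set Bound]\label{thm:set}
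Every $(k,m)$-Furstenberg set $S\subseteq\F_q^n$ satisfies
\[
|S|\ \ge\ \frac{(k!)^{n/k}}{n!}\,m^{n/k}\ \ge\ e^{-n\ln(n/k)}\,m^{n/k}.
\]
\end{thm}

In \cite{DDL24} the bound for sets is deduced from a bound for algebras. We do not need algebras for Theorem \ref{thm:set}, but the same argument applies to them. Let $R=\F_q[x_1,\dots,x_n]/I$ be finite dimensional, with $I$ a homogeneous ideal. For a linear subspace $V\subseteq \F_q^n$, let $R_V$ be the quotient of $R$ by the ideal generated by the linear forms vanishing on $V$. Following \cite{DDL24}, call $R$ {\em $(k,m)$-Hom-Furstenberg} if $\dim R_V\ge m$ for every $k$-dimensional $V$. All dimensions are vector space dimensions.

\begin{thm}[Furstenberg Algebra Bound]\label{thm:alg}
Let $R=\F_q[x_1,\dots,x_n]/I$ be $(k,m)$-Hom-Furstenberg.
\begin{enumerate}
\item If $x_1^q,\dots,x_n^q\in I$, then $\dim R\ge \frac{(k!)^{n/k}}{n!}\,m^{n/k}$.
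\item If $m\le q^k$, then $\dim R\ge e^{-2n\ln(n/k)}\,m^{n/k}$.
\end{enumerate}
\end{thm}

Since $e^2<16$, the second part implies \cite[Theorem 3.3]{DDL24}. The constant in the first part is the best one that is independent of $q$. Indeed, for $I=\langle x_1,\dots,x_n\rangle^q$ we have $\dim R=\binom{q-1+n}{n}$ and $m=\binom{q-1+k}{k}$, and we can let $q$ grow (see \cite[Example 3.7]{DDL24}).

We also recover the higher degree result \cite[Theorem 1.6]{DDL24}.

\begin{define}[Hyper-Furstenberg Sets]\label{def:hyper}
We call $S\subseteq\F_q^n$ {\em $(k,m,d)$-Hyper-Furstenberg} if the following holds for every $k$-dimensional subspace $V$. There are independent linear forms $h_1,\dots,h_{n-k}$ vanishing on $V$, positive integers $d_i$ with $\prod_i d_i\le d$, and polynomials $g_i$ with $\deg g_i<d_i$, such that the $n-k$ polynomials $h_i^{d_i}+g_i$ have at least $m$ common zeros in $S$.
\end{define}

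\begin{thm}[Hyper-Furstenberg Bound]\label{thm:hyper}
Every $(k,m,d)$-Hyper-Furstenberg set $S\subseteq\F_q^n$ satisfies $|S|\ge \frac{(k!)^{n/k}}{n!}\,(m/d)^{n/k}$.
\end{thm}

\subsection{Comparison with earlier proofs}

The proofs in \cite{EE16,DDL24} dilate $S$ to the origin, reduce to hyperplanes by induction, and split into two cases. One case needs generic initial ideals and an estimate for Borel-fixed sets of monomials. The other needs minors that vanish to high order. None of these steps occurs in our proof of Theorem \ref{thm:set}.

The simplest earlier proof we know is in a second paper of Dhar, Dvir and Lund \cite{DDL21}. It proves a weighted Kakeya inequality using Hasse derivatives, the Schwartz--Zippel lemma with multiplicities, and a limit in which the multiplicity tends to infinity. It then restates this inequality in terms of min-entropy and iterates it over $k$ projections. The resulting constant is $2^{-n}$. This is better than ours when $k$ is small compared with $n$, and we do not recover it in that range. It is weaker than ours for $k\ge n/2$, and it does not imply the constant of \cite{DDL24} when $k/n$ is close to $1$. The proof in \cite{DDL21} also does not give Theorems \ref{thm:alg} and \ref{thm:hyper}.

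Our proof treats all $k$ in one step. Dvir's argument rests on the fact that the top coefficient of a form restricted to a line is its value at the direction of the line. We split the variables into $k$ blocks, and use the same fact for a polynomial that is homogeneous in each block, restricted to a $k$-flat with one direction vector in each block. This gives one lower bound on $|S|$ for each splitting, and the average of these bounds is the theorem. For $k=1$ the proof is essentially Dvir's.

Several ingredients come from earlier work. Standard monomials are classical, and are applied to Kakeya-type problems in \cite{NW14,EE16,DDL24}. Averaging over random linear maps is used for such problems in \cite{EOT10,DD22}. Our average over splittings plays the role of the lattice path count in \cite[Section 5]{DDL24}. The closest earlier estimate is \cite[Proposition 5.1]{EE16}, which gives the sharp binomial bound for schemes under the stronger hypothesis that all $k$-planes over all extension fields are rich. It is akin to Green's hyperplane restriction theorem \cite{Gre89}. Finally, the minor argument and the induction in Section \ref{sec:alg}, and the reduction in Section \ref{sec:hyper}, follow \cite{EE16,DDL24}.

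\subsection{Organization}

Section \ref{sec:prelim} records two facts of linear algebra, and Section \ref{sec:main} proves Theorem \ref{thm:set}. These two sections are self-contained. Sections \ref{sec:alg} and \ref{sec:hyper} prove Theorems \ref{thm:alg} and \ref{thm:hyper}, and are not needed for Theorem \ref{thm:set}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard monomials}

For $\beta\in\Z_{\ge0}^k$ write $t^\beta=t_1^{\beta_1}\cdots t_k^{\beta_k}$ and $\wt(\beta)=\sum_i\beta_i$. Order monomials by degree, breaking ties lexicographically. The {\em leading exponent} of a nonzero polynomial is the exponent of its largest monomial. For an ideal $J\subseteq\F_q[t_1,\dots,t_k]$, let $\Std(J)$ be the set of $\beta$ that are not the leading exponent of any member of $J$. Put $B=\{0,\dots,q-1\}^k$.

\begin{lem}[Standard monomials]\label{lem:std}
We have $|\Std(J)|=\dim\F_q[t]/J$. If $J$ is the ideal of polynomials vanishing on a set $X\subseteq\F_q^k$, then $|\Std(J)|=|X|$ and $\Std(J)\subseteq B$.
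\end{lem}
\begin{proof}
By definition, $\beta\in\Std(J)$ exactly when $t^\beta$ is not a combination of smaller monomials modulo $J$. So these monomials are the greedily chosen basis of $\F_q[t]/J$. In the second statement the quotient is the space of all functions $X\to\F_q$, and $J$ contains every multiple of $t_i^q-t_i$.
\end{proof}

\subsection{Interpolation in blocks}\label{sec:blocks}

Fix positive integers $n_1,\dots,n_k$ with sum $n$, and split $x_1,\dots,x_n$ into consecutive blocks of these sizes. Let $P_\beta$ be the space of polynomials that are homogeneous of degree $\beta_i$ in the $i$th block, for every $i$. Thus
\[
\dim P_\beta=\prod_{i=1}^k\binom{\beta_i+n_i-1}{\beta_i}.
\]
For $v\in\F_q^n$, let $v^{(i)}\in\F_q^n$ agree with $v$ on the $i$th block and be zero elsewhere. Expanding each monomial shows that, for $f\in P_\beta$ and any $a\in\F_q^n$,
\begin{equation}\label{eq:top}
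f\big(a+t_1v^{(1)}+\dots+t_kv^{(k)}\big)=f(v)\,t^\beta+(\text{terms of lower degree}).
\end{equation}
Let $U$ be the set of $v\in\F_q^n$ whose first coordinate in each block is $1$. For $v\in U$, the vectors $v^{(1)},\dots,v^{(k)}$ are linearly independent.

\begin{lem}[Interpolation]\label{lem:interp}
For each $\beta\in B$ there are a set $T_\beta\subseteq U$ of size $\dim P_\beta$ and polynomials $f_{\beta,v}\in P_\beta$, $v\in T_\beta$, such that $f_{\beta,v}$ equals $1$ at $v$ and $0$ at the other points of $T_\beta$.
\end{lem}
\begin{proof}
Take a nonzero $f\in P_\beta$ and set the first variable of each block to $1$. Distinct monomials stay distinct, so we get a nonzero polynomial of degree less than $q$ in each variable. Hence $f$ does not vanish on all of $U$. The evaluations at points of $U$ therefore span the dual space of $P_\beta$. Choose a basis among them, and let the $f_{\beta,v}$ be the dual basis.
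\end{proof}

\section{Proof of Theorem \ref{thm:set}}\label{sec:main}

Let $I$ be the ideal of polynomials vanishing on $S$, so that $N=\dim\F_q[x]/I$ equals $|S|$. A {\em frame} is an ordered $k$-tuple $u=(u_1,\dots,u_k)$ of linearly independent vectors in $\F_q^n$. For each frame, choose $a_u\in\F_q^n$ so that at least $m$ values of $t\in\F_q^k$ satisfy $a_u+\sum_i t_iu_i\in S$. Lemma \ref{lem:std}, applied to the set of these $t$, gives a set $\Lambda(u)\subseteq B$ with $|\Lambda(u)|\ge m$ such that
\begin{equation}\label{eq:star}
\text{for no $f\in I$ does }\ f\big(a_u+t_1u_1+\dots+t_ku_k\big)\ \text{ have its leading exponent in }\Lambda(u).
\end{equation}
This is all that we will use about $I$. Let $p(\beta)$ be the fraction of frames $u$ with $\beta\in\Lambda(u)$.

\begin{lem}[Block bound]\label{lem:key}
For all positive integers $n_1,\dots,n_k$ with sum $n$,
\[
N\ \ge\ \sum_{\beta\in B}p(\beta)\prod_{i=1}^k\binom{\beta_i+n_i-1}{\beta_i}.
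\]
\end{lem}
\begin{proof}
Fix an invertible $n\times n$ matrix $g$ over $\F_q$. Call a pair $(\beta,v)$ with $\beta\in B$ and $v\in T_\beta$ {\em good} if $\beta\in\Lambda(gv^{(1)},\dots,gv^{(k)})$. We claim that the polynomials $f_{\beta,v}(g^{-1}x)$, taken over the good pairs, are linearly independent modulo $I$.

Suppose that a nontrivial combination $f$ of them lies in $I$. Among the pairs with nonzero coefficient, pick $(\beta,v)$ with $t^\beta$ largest, and let $u=(gv^{(1)},\dots,gv^{(k)})$. Substitute $x=a_u+\sum_i t_iu_i$, so that $g^{-1}x=g^{-1}a_u+\sum_i t_iv^{(i)}$. By \eqref{eq:top}, the polynomial indexed by $(\beta',v')$ becomes $f_{\beta',v'}(v)\,t^{\beta'}$ plus terms of lower degree. Either $t^{\beta'}<t^\beta$, or $\beta'=\beta$ and $f_{\beta,v'}(v)$ is nonzero only for $v'=v$. So after the substitution $f$ has leading exponent $\beta\in\Lambda(u)$, contradicting \eqref{eq:star}.

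Hence there are at most $N$ good pairs. Now choose $g$ uniformly at random. For each $v\in T_\beta$ the frame $(gv^{(1)},\dots,gv^{(k)})$ is uniformly distributed, so $(\beta,v)$ is good with probability $p(\beta)$. The expected number of good pairs is $\sum_\beta p(\beta)\dim P_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:set}]
The numbers $p(\beta)$ do not depend on the block sizes, so we average Lemma \ref{lem:key} over all $\binom{n-1}{n-k}$ choices of $(n_1,\dots,n_k)$. If $\wt(\beta)=d$, the sum of $\prod_i\binom{\beta_i+n_i-1}{\beta_i}$ over these choices is the coefficient of $z^{n-k}$ in $\prod_i(1-z)^{-\beta_i-1}=(1-z)^{-d-k}$. The average of this product is therefore
\[
w(d)=\binom{d+n-1}{n-k}\Big/\binom{n-1}{n-k}=\prod_{i=k}^{n-1}\frac{d+i}{i}.
\]
Thus $N\ge\sum_\beta p(\beta)\,w(\wt(\beta))$, and so some frame $u$ satisfies
\[
N\ \ge\sum_{\beta\in\Lambda(u)}w(\wt(\beta)).
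\]
List $\Lambda(u)$ in order of nondecreasing weight. If the $j$th element has weight $d$, then $j\le\binom{d+k}{k}\le(d+k)^k/k!$. Consequently
\[
w(d)\ \ge\ \frac{(k-1)!}{(n-1)!}\,(d+k)^{n-k}\ \ge\ \frac{(k!)^{n/k}}{n!}\cdot\frac nk\,j^{n/k-1}.
\]
Summing over $1\le j\le|\Lambda(u)|$ and using $\sum_j\frac nk j^{n/k-1}\ge\int_0^m\frac nk s^{n/k-1}\,ds=m^{n/k}$ gives
\[
N\ \ge\ \frac{(k!)^{n/k}}{n!}\,m^{n/k}.
\]

Finally, $(r^r/r!)^{1/r}$ is the geometric mean of the first $r$ terms of the increasing sequence $1,\ (1+\frac11)^1,\ (1+\frac12)^2,\dots$, so it increases with $r$. Comparing $r=k$ with $r=n$ gives $(k!)^{n/k}/n!\ge(k/n)^n=e^{-n\ln(n/k)}$.
\end{proof}

\section{Furstenberg Algebra Bound}\label{sec:alg}

\begin{proof}[Proof of Theorem \ref{thm:alg}, part 1]
Let $u$ be a frame spanning $V$. The substitution $x=\sum_i t_iu_i$ maps $\F_q[x]$ onto $\F_q[t]$, and its kernel is generated by the linear forms vanishing on $V$. So $R_V\cong\F_q[t]/J$, where $J$ is the image of $I$. Each $t_i$ is the image of a linear form $\sum_jc_jx_j$, whose $q$th power $\sum_jc_jx_j^q$ lies in $I$. Hence $t_i^q\in J$. Set $a_u=0$ and $\Lambda(u)=\Std(J)$. Then $\Lambda(u)\subseteq B$, $|\Lambda(u)|\ge m$ by Lemma \ref{lem:std}, and \eqref{eq:star} holds. Section \ref{sec:main} now applies with $N=\dim R$.
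\end{proof}

For the second part we use one outside result. Let $\mult(f,a)$ be the least degree of a monomial of $f(a+z)$. The Schwartz--Zippel lemma with multiplicities \cite{DKSS13} says that a nonzero polynomial $f$ over $\F_q$, in $n$ variables and of degree at most $D$, satisfies $\sum_{a\in\F_q^n}\mult(f,a)\le Dq^{n-1}$.

\begin{lem}[Hyperplane bound]\label{lem:hyperplane}
If $R$ is $(n-1,m)$-Hom-Furstenberg of dimension $N$, then
\[
m\le eN^{(n-1)/n}+N/q.
\]
\end{lem}
\begin{proof}
Let $M(h)$ be the matrix of multiplication by $h_1x_1+\dots+h_nx_n$ on $R$. Its entries are linear forms in $h$. Let $\rho$ be its rank over $\F_q(h_1,\dots,h_n)$.

Since $I$ contains all monomials of large degree, there is a power $Q$ of $q$ with $x_i^Q\in I$ for all $i$. The matrix $M(a)$ has rank at most $\rho$ for every $a\in\F_Q^n$, so $R\otimes\F_Q$ is $(n-1,N-\rho)$-Hom-Furstenberg over $\F_Q$. Part 1 gives $N\ge(1-1/n)^n(N-\rho)^{n/(n-1)}$, and hence $N-\rho\le eN^{(n-1)/n}$.

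Next take a $\rho\times\rho$ submatrix $M'(h)$ with nonzero determinant $\Delta(h)$, so that $\deg\Delta=\rho$. For every $a\in\F_q^n$, the hypothesis shows that $M'(a)$ has rank at most $N-m$. After row operations over $\F_q$, at least $\rho-(N-m)$ rows of $M'(a+z)$ have no constant terms. Thus $\mult(\Delta,a)\ge m-(N-\rho)$ for all $a$, and the Schwartz--Zippel lemma gives $m-(N-\rho)\le\rho/q\le N/q$. Adding the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}, part 2]
For $k\le j\le n$, let $N_j$ be the minimum of $\dim R_V$ over $j$-dimensional subspaces $V$, and let $r_j=\min(q,N_j^{1/j})$. Since $m\le q^k$, we have $r_k\ge m^{1/k}$.

For $j<n$, apply Lemma \ref{lem:hyperplane} to an algebra $R_V$ attaining $N_{j+1}$, viewed as a quotient of a polynomial ring in $j+1$ variables. If $r_{j+1}<q$, this gives
\[
r_j^j\le N_j\le e\,r_{j+1}^j+r_{j+1}^{j+1}/q\le4\,r_{j+1}^j.
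\]
If $r_{j+1}=q$, then $r_j^j\le4r_{j+1}^j$ holds trivially. As $4\le(1+1/j)^{2j}$, in both cases $r_j\le(1+1/j)^2r_{j+1}$. Multiplying these inequalities gives $m^{1/k}\le(n/k)^2(\dim R)^{1/n}$, as required.
\end{proof}

\section{Hyper-Furstenberg Bound}\label{sec:hyper}

For $Y\subseteq\F_q^n$, let $\hd(Y)$ be the span of the top-degree homogeneous parts of the polynomials vanishing on $Y$. This is a homogeneous ideal, and it contains every $x_i^q$. It has the same leading exponents as the vanishing ideal of $Y$, so its codimension is $|Y|$ by Lemma \ref{lem:std}.

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Let $R=\F_q[x]/\hd(S)$, so that $\dim R=|S|$. Given $V$, take $h_i,d_i,g_i$ as in Definition \ref{def:hyper}, and let $Y$ be the set of common zeros of the $h_i^{d_i}+g_i$ in $S$. Then $\hd(Y)$ contains $\hd(S)$ and every $h_i^{d_i}$, so
\[
\dim R/\langle h_1^{d_1},\dots,h_{n-k}^{d_{n-k}}\rangle\ \ge\ |Y|\ \ge\ m.
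\]
For an element $h$ of a finite dimensional commutative algebra $A$, multiplication by $h^j$ maps $A/hA$ onto $h^jA/h^{j+1}A$. Hence $\dim A/h^rA\le r\dim A/hA$. Applying this to each $h_i$ in turn gives $\dim R_V\ge m/d$. So $R$ is $(k,m/d)$-Hom-Furstenberg, and part 1 of Theorem \ref{thm:alg} finishes the proof.
\end{proof}

\end{document}
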